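\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{{\cal G}}

\begin{document}

\begin{center}
{\Large \bf Self-acceleration of a warped brane Universe\\
from general bulk initial data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the brane model of Gorbunov and Sibiryakov, in which bulk vector fields feed a growing AdS$_5$ black hole. Its attraction to accelerated expansion was previously inferred at weak coupling from an equilibrium treatment of the bulk. We derive self-acceleration from the full nonlinear 5-dimensional equations with cosmological symmetry. The initial black hole may be arbitrarily small and surrounded by large waves. For every value of the coupling, the expansion either halts, which requires a negative cosmological constant, or proceeds exponentially at a rate obeying explicit bounds. We also construct exact de Sitter solutions for every coupling. At strong coupling the seesaw formula fails and the Hubble parameter saturates at the AdS curvature scale. At weak coupling we prove that the bulk relaxes and that the Hubble parameter reaches the seesaw value up to a small error independent of the initial data.
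\end{abstract}

\section{Introduction and summary}

The density of dark energy is far below the natural scale of the cosmological constant (CC) \cite{Weinberg}. This motivates models in which the expansion accelerates for dynamical reasons, even when the CC vanishes. The existence of a de Sitter solution is not enough for this purpose: the Universe must reach it without special initial conditions. In brane-world theories these conditions include the whole state of the bulk, so the question concerns nonlinear partial differential equations with a moving boundary.

The best known example, the self-accelerated branch of the DGP model \cite{DGP}, contains a ghost \cite{ghost}. Gorbunov and Sibiryakov \cite{GS} proposed another mechanism within the Randall--Sundrum setup \cite{RS}. Three bulk vector fields have fixed norm on the brane. The expansion makes them radiate into a bulk black hole, whose growing mass sustains the expansion. The effect depends on one dimensionless coupling $\lambda$. For $\lambda\ll1$ and zero CC, Ref.~\cite{GS} found an approximate de Sitter solution with the seesaw Hubble parameter $H_c=\lambda^2k/4$, where $k$ is the inverse AdS radius. Its attractor property was deduced from an effective Friedmann equation. As the authors point out, their 5-dimensional derivation of this equation is not controlled, because it treats as static a metric that evolves as fast as the vector fields. Their second, holographic derivation uses thermal equilibrium and linear response.

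To our knowledge, other work does not close this gap. Studies of brane-bulk energy exchange typically prescribe the flux \cite{Kiritsis} or model it by null dust \cite{Langlois}. Black branes heated by prescribed electric fields are known in a late-time expansion in AdS$_5$ \cite{Sahoo} and exactly in AdS$_4$ \cite{Horowitz}. Steady holographic states in de Sitter space have recently been constructed in other models \cite{Mateos,Sundrum}. The nonlinear stability theorems of Refs.~\cite{Holzegel,Dunn} concern small perturbations of static AdS black holes without driving.

In this paper we treat the coupled brane-bulk problem with no assumption of equilibrium or of small initial data. We set $k=1$, denote by $\Lambda$ the contribution of the CC to $H^2$, and define
\[
\epsilon=\frac{\lambda}{4+\lambda}\;.
\]
The initial data, specified in Sec.~\ref{ansatz}, describe an expanding brane outside a black hole. Our results are as follows.

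(i) {\it Self-acceleration holds for every $\lambda>0$.} If $\Lambda\geq0$, the solution exists for all times, the brane expands forever, and
\be
\label{main1}
\Lambda+\epsilon^4\leq\liminf_{\tau\to\infty}H^2\leq
\limsup_{\tau\to\infty}H^2\leq\Lambda+\epsilon\;.
\ee
If $\Lambda<0$, either $H$ reaches zero in finite time, or the scale factor obeys
\be
\label{main2}
\liminf_{\tau\to\infty}\frac{\ln a}{\tau}\geq
\frac{4|\Lambda|^{5/4}}{\lambda(4+\lambda)}\;.
\ee
An expanding brane therefore cannot settle to Minkowski space or to power-law expansion, whatever the CC.

(ii) {\it Exact de Sitter solutions exist for every $\lambda>0$.} They have a regular horizon and cover all $\Lambda$ above a negative threshold. Between the threshold and zero there are at least two of them.

(iii) {\it At small $\lambda$ the late-time state is fixed to high accuracy.} For $\Lambda=0$ every solution eventually satisfies
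\[
H=H_c\left[1+O\big(\sqrt\lambda\,|\ln\lambda|^3\big)\right],
\]
with an error bound independent of the data. We give the corresponding statement for non-zero CC and derive the effective Friedmann equation of Ref.~\cite{GS} with an error estimate.

The main tool is an exact monotonicity formula for the horizon area, corrected for the waves outside the horizon. It is a nonlinear identity of Morawetz type. We combine it with a redshift estimate, following the strategy developed for waves on black holes in Ref.~\cite{DR}. The formulation on null slices follows Christodoulou \cite{Chr}.

The model is recalled in Sec.~\ref{setup}. Result (i) is derived in Sec.~\ref{bounds} and result (ii) in Sec.~\ref{exact}. Section~\ref{attr} states result (iii) precisely, and Sec.~\ref{cft} gives its holographic meaning. Open issues are listed in Sec.~\ref{disc}. Appendix~\ref{appA} proves global existence and appendix~\ref{appB} proves result (iii).

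\section{Setup}
\label{setup}

The bulk contains gravity and three Abelian vector fields, with the Lagrangian
\[
{\cal L}_{bulk}=-\frac{\cal R}{16\pi G_5}-\Lambda_5
-\frac{1}{4e^2}F^a_{MN}F^{a\,MN}\;,\qquad
k^2\equiv-\frac{4\pi G_5\Lambda_5}{3}=1\;.
\]
The brane is $Z_2$-symmetric. Its tension $3/(4\pi G_5)+\rho_\Lambda$ is assumed positive, and $\rho_\Lambda$ is the explicit CC. The brane carries ordinary matter and a hidden sector, of which we use two properties.

(1) The hidden sector imposes $\bar g^{\mu\nu}A^a_\mu A^b_\nu=-M^2\delta^{ab}$, where $\bar g_{\mu\nu}$ is the induced metric. The coupling is $\lambda=8\pi G_5M^2/e^2$.

(2) The total matter density is a given smooth non-increasing function $\rho(a)$, and both $\rho$ and $a\,d\rho/da$ vanish as $a\to\infty$.

The explicit hidden sector of Ref.~\cite{GS} is of this type. Its density scales as dust. The Lagrange multiplier enforcing property (1) contributes only a pressure, which supplies the energy sent into the bulk.

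We introduce
\[
K(a)=1+\frac{4\pi G_5}{3}(\rho_\Lambda+\rho)\;,\qquad
K'=a\frac{dK}{da}\leq0\;,\qquad \Lambda=K(\infty)^2-1\;.
\]
Thus $\Lambda$ has the sign of $\rho_\Lambda$, and $\Lambda\approx8\pi G_N\rho_\Lambda/3$ when it is small.

\section{Cosmology: exact bounds}
\label{bounds}

\subsection{Cosmological Ansatz}
\label{ansatz}

Take $ds^2=F\,du\,dv-r^2(dx^i)^2$ and $A^a_i=M\lambda^{-1/2}\varphi\,\delta^a_i$, where $F,r,\varphi$ depend on $u,v$. The field equations are \cite{GS}
\begin{gather*}
\d_u\frac{\d_ur}{F}=-\frac{(\d_u\varphi)^2}{rF}\;,\qquad
\d_v\frac{\d_vr}{F}=-\frac{(\d_v\varphi)^2}{rF}\;,\\
\d_u\d_vr^3=-3Fr^3\;,\qquad
\d_u(r\d_v\varphi)+\d_v(r\d_u\varphi)=0\;.
\end{gather*}
The remaining Einstein equation follows from the Bianchi identity. We define $g=-F/(2\d_ur)$ and $f=-4\d_ur\,\d_vr/F$, and from now on use $(v,r)$ as coordinates:
\[
ds^2=g^2f\,dv^2-2g\,dv\,dr-r^2(dx^i)^2\;,\qquad f\equiv r^2-\frac{m}{r^2}\;.
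\]
Lines of constant $v$ are light rays sent from the brane into the bulk. With the notation
\[
p=\d_r\varphi\;,\qquad Y=\tfrac12gfp\;,\qquad P=\d_v\varphi+Y\;,\qquad W=P+Y\;,
\]
the equations become
\begin{subequations}
\label{E}
\begin{align}
\label{Ea}
&\d_rg=gp^2/r\;,\\
\label{Eb}
&\d_rm=rfp^2\;,\quad\text{or}\quad \d_r(r^2gf)=4r^3g\;,\\
\label{Ec}
&\d_vm=2r(P^2-Y^2)/g\;,\\
\label{Ed}
&r\d_vp+\d_r(rW)=0\;,\quad\text{or}\quad
\d_rP=\d_vp+\d_rY=-W/(2r)\;.
\end{align}
\end{subequations}
It suffices to impose (\ref{Ec}) at one point of each slice. Indeed, by the other three equations, the $r$-derivatives of $g\,\d_vm$ and of $2r(P^2-Y^2)$ both equal $4rY\d_vp$.

The brane is at $r=a(\tau)$ and the bulk at $r<a$. Here $\tau$ is the proper time, a dot denotes $d/d\tau$, and $H=\dot a/a$. We normalize $v$ by $g=1$ on the brane, so $0<g\leq1$ in the bulk. Property (1) gives $\varphi=\sqrt\lambda\,a$ on the brane. The temporal junction condition says that the outward normal derivative of $r$ equals $aK$. Hence $f=a^2(K^2-H^2)$ on the brane, that is,
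\be
\label{fried}
H^2=K^2-1+\mu\;,\qquad \mu\equiv\frac{m|_{brane}}{a^4}\;,\qquad
\dot v=\frac{1}{a(K-H)}\;.
\ee
This is the Friedmann equation with generalized dark radiation \cite{AT}. For $H\neq0$ the spatial junction condition is equivalent to the energy balance on the brane. It fixes the Lagrange multiplier and does not restrict $a(\tau)$ further.

Let $aJ$ be the normal derivative of $\varphi$. On the brane,
\be
\label{brane}
\begin{gathered}
J=\sqrt\lambda H+(K-H)p\;,\qquad \frac f2-\frac{da}{dv}=\frac{a^2}{2}(K-H)^2\;,\\
P=\frac{a^2}{2}(K-H)(J+\sqrt\lambda H)\;,\qquad
Y=\frac{a^2}{2}(K+H)(J-\sqrt\lambda H)\;.
\end{gathered}
\ee
Equations (\ref{Eb}), (\ref{Ec}) then give $\dot m=a^4H(2\sqrt\lambda KJ-J^2-\lambda H^2)$ along the brane. Using (\ref{fried}) we write this in two ways:
\begin{align}
\label{mu}
a\frac{d\mu}{da}&=\lambda-(4+\lambda)\mu-(J-\sqrt\lambda K)^2\;,\\
\label{Hdot}
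\dot H&=KK'-2\mu+\sqrt\lambda KJ-\tfrac12(J^2+\lambda H^2)\;.
\end{align}

The initial data consist of $a=1$, a value $0<H<K$, and a smooth function $p(r)$ on an interval $0<r_1\leq r\leq1$. The inequality $H<K$ means $\mu<1$, so that the brane is outside the horizon. The only further requirement is
\[
f(r_1)<0\;,
\]
where $f$ is computed from (\ref{Ea}), (\ref{Eb}), (\ref{fried}). In other words, the initial slice contains a trapped surface. Appendix~\ref{appA} shows that such data define a unique smooth solution on $r_1\leq r\leq a$, which exists for all $\tau$ unless $H$ reaches zero first. Below we always work on the interval where $H>0$.

\subsection{Growth of the black hole}

By (\ref{Eb}), $f$ has exactly one zero $r_h(v)$ on each slice, and this zero is simple. It is the apparent horizon. There $m=r_h^4$ and $Y=\d_rm=0$, so (\ref{Ec}) gives
\be
\label{area}
\frac43\,\frac{dr_h^3}{dv}=\frac{2P^2}{g}\bigg|_{r_h}\geq0\;.
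\ee
This does not yet relate the growth of $r_h$ to the motion of the brane. To obtain such a relation, we compute from (\ref{E})
\begin{align*}
\d_v(fp^2)&=-\frac{2p^2(P^2-Y^2)}{rg}-\frac{4Y\d_rY}{g}-\frac{2YW}{rg}\;,\\
\d_r\frac{2(P^2+Y^2)}{g}&=-\frac{2p^2(P^2+Y^2)}{rg}+\frac{4Y\d_rY}{g}-\frac{2PW}{rg}\;.
\end{align*}
The sum of the right-hand sides is $-2(W^2+2p^2P^2)/(rg)$, which has a definite sign. We integrate over $r_h<r<a$ and define
\[
S=r_h^3-\frac34\int_{r_h}^afp^2\,dr\;.
\]
The boundary term at the horizon is given by (\ref{area}), and we find
\be
\label{mono}
\frac43\,\frac{dS}{dv}=
\left[2P^2+\Big(\frac f2-\frac{da}{dv}\Big)fp^2\right]_{brane}
+2\int_{r_h}^a\frac{W^2+2p^2P^2}{rg}\,dr\;.
\ee
All terms on the right are non-negative. Keeping only the brane terms and using (\ref{brane}),
\be
\label{Sdot}
\frac43\dot S\geq a^3\left[K(J^2+\lambda H^2)-2\sqrt\lambda H^2J\right]
\geq\frac{a^3(1-\mu)}{K}\max\{\lambda H^2,\,J^2\}\;.
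\ee
The last step completes the square in either of two ways.

Let $R=a\mu^{1/4}$ be the Schwarzschild radius of the total mass. Outside the horizon $m$ increases with $r$ and $m\leq r^4$. Hence $r_h\leq R$, and $\int fp^2dr=\int dm/r\leq\frac43(R^3-r_h^3)$. It follows that
\be
\label{Srange}
2r_h^3-R^3\leq S\leq r_h^3\;,\qquad |S|\leq R^3\;.
\ee
Integration by parts, with $S\leq r_h^3$ and $\dot r_h\geq0$, also gives
\be
\label{parts}
\int_{\tau_1}^{\tau_2}\frac{\dot S}{r_h^3}\,d\tau\leq
1-\frac{S(\tau_1)}{r_h^3(\tau_1)}+3\ln\frac{r_h(\tau_2)}{r_h(\tau_1)}\;.
\ee

\subsection{Expansion rate}

Dropping the last term in (\ref{mu}) we obtain, for any CC,
\be
\label{upper}
\mu\leq\epsilon+(\mu_0-\epsilon)\,a^{-4-\lambda}\;,
\ee
where $\mu_0<1$ is the initial value. In particular, $\mu\leq\max\{\mu_0,\epsilon\}<1$ and $1-\mu\geq(1-\epsilon)(1-a^{-4})$.

Consider first $\Lambda\geq0$, so that $K\geq1$. Then $H^2\geq\mu\geq r_1^4/a^4$. The expansion never halts, and $a\to\infty$. Moreover, $H^2-K^2\mu=(K^2-1)(1-\mu)\geq0$. From (\ref{Sdot}) and (\ref{Srange}),
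\[
\frac{dS}{da}\geq\frac{3\lambda}{4}(1-\mu)\frac{a^2H}{K}
\geq\frac{3\lambda}{4}(1-\mu)R^2\geq3\epsilon(1-a^{-4})\,|S|^{2/3}\;.
\]
The function $S$ is strictly increasing and so vanishes at most once. We can therefore integrate this inequality for the real cube root $S^{1/3}$, whose initial value exceeds $-1$. The result is
\be
\label{lower}
a\mu^{1/4}\geq r_h\geq S^{1/3}\geq\epsilon a-3\;.
\ee
Equations (\ref{upper}) and (\ref{lower}) prove (\ref{main1}). Note that (\ref{lower}) does not involve the initial data. For example, $H\geq\epsilon^2/4$ once the Universe has expanded by the factor $6/\epsilon$, however small the initial black hole was.

For zero CC the late-time bounds read $\epsilon^2\leq H/k\leq\epsilon^{1/2}$. They coincide as $\lambda\to\infty$. At strong coupling the seesaw formula is thus replaced by
\[
H=k\,[1-O(1/\lambda)]\;.
\]

Now let $\Lambda<0$ and suppose that $H>0$ forever. Let $0<\mu_-\leq\mu\leq\mu_+<1$ and $K\leq K_+$ for $\tau\geq\tau_1$. Denote by $\langle\ldots\rangle$ the average over $[\tau_1,\tau]$, with $\tau\to\infty$. Equations (\ref{Sdot}), (\ref{parts}) and $r_h\leq a$ give
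\[
\langle J^2a^3/r_h^3\rangle\leq\frac{4K_+}{1-\mu_+}\langle H\rangle+o(1)\;.
\]
Since $H$ is bounded, the average of (\ref{Hdot}) gives
\[
2\langle\mu\rangle\leq\sqrt\lambda K_+\langle|J|\rangle+o(1)
\leq\sqrt\lambda K_+\langle\mu\rangle^{3/8}\langle J^2a^3/r_h^3\rangle^{1/2}+o(1)\;.
\]
Here we used H\"older's inequality and $r_h^3/a^3\leq\mu^{3/4}$. Therefore
\be
\label{aver}
\liminf\langle H\rangle\geq\frac{(1-\mu_+)\,\mu_-^{5/4}}{\lambda K_+^3}\;.
\ee
If $a$ were bounded, we could take $\mu_-=(r_1/\sup a)^4$, and (\ref{aver}) would contradict $\langle H\rangle\to0$. Hence $a\to\infty$. For large $\tau_1$ we can then take $K_+=1$, with $\mu_+$ arbitrarily close to $\epsilon$. Since $\mu\geq1-K^2$, we can also take $\mu_-$ arbitrarily close to $|\Lambda|$. This proves (\ref{main2}). It shows in addition that the expansion always halts if $\Lambda<-\epsilon$.

\section{Self-accelerated solutions}
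\label{exact}

We now set $\rho=0$, so that $K$ is constant. As in Ref.~\cite{GS} we impose invariance under dilatations, but we keep the brane at its exact position. Let $\ell=-1/(hv)$ with $v<0$ and constant $h>0$, and let $\varphi/\ell$, $m/\ell^4$ and $g$ depend only on $r/\ell$. In this section $g$ is normalized to unity at $r=\ell$.

It is enough to work on the slice $\ell=1$. There $\d_v\varphi=h(\varphi-rp)$ and $\d_vm=h(4m-r\d_rm)$. In terms of $Z=gf-2hr$, Eqs.~(\ref{Eb}), (\ref{Ed}) become
\be
\label{ode}
\d_r(r^2Z)=4r^3g-6hr^2\;,\qquad
rZ\,\d_rp+(4r^2g-gf-hr)\,p+h\varphi=0\;.
\ee
The surface $r=\ell$ is null if $Z(1)=0$. We take it as the horizon and put $\varphi(1)=q$. Then $m(1)=1-2h$, while (\ref{Ec}) at $r=1$ reduces to $2m(1)=hq^2$. Together with regularity of $p$ this gives
\[
h=\frac{2}{4+q^2}<\frac12\;,\qquad p(1)=-\frac{hq}{4-3h}\;.
\]

For local existence we use the Briot--Bouquet theorem \cite{BB}. An analytic system $t\,dX/dt=V(t,X)$ with $V(0,X_0)=0$ has a unique analytic solution with $X(0)=X_0$, provided no eigenvalue of $\d_XV(0,X_0)$ is a positive integer. This solution depends analytically on parameters. Take $t=r-1$ and $X=(\varphi,g,Z/t,p)$, with $Z/t=4-6h$ at $t=0$. The Jacobian is triangular, with eigenvalues $0$, $0$, $-1$ and $-(4-3h)/(4-6h)$. Hence there is a regular solution near the horizon for each $q>0$.

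For $r>1$ we have $g\geq1$, $Z>0$ and $m>0$. Thus $hr<gf/2<gr^2/2$, and the coefficient of $p$ in (\ref{ode}) exceeds $5/2$. As long as $\varphi>0$, this implies
\be
\label{barrier}
-\frac15\leq-\frac{2hq}{5}<p<0\;.
\ee
Indeed, (\ref{barrier}) holds at $r=1$. At a first point with $p=0$, Eq.~(\ref{ode}) would give $\d_rp<0$. At a first point with $p=-2hq/5$, it would give $\d_rp>0$, because $\varphi<q$ there. Both are impossible.

The solution therefore continues as long as $\varphi>0$. For $q>\sqrt\lambda$ the function $\varphi-\sqrt\lambda\,r$ has a unique zero $r_B$ in this range. The zero is simple and obeys
\[
\frac{q}{\sqrt\lambda+1/5}\leq r_B\leq\frac{q}{\sqrt\lambda}\;.
\]
We place the brane at $a=r_B\ell$. This trajectory is timelike, with $d\tau=\ell\sqrt{gZ}\,dv$, and the boundary condition for $\varphi$ holds on it. The Hubble parameter is constant, and the junction condition determines the tension:
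\[
H=\frac{h}{\sqrt{gZ}}\bigg|_{r_B}\;,\qquad \Lambda(q)=H^2-\mu\;.
\]
Here $K^2=1+\Lambda>0$, because $f>0$.

The function $\Lambda(q)$ is continuous. As $q\to\sqrt\lambda$ we have $r_B\to1$ and $Z(r_B)\to0$, so $\Lambda\to+\infty$. As $q\to\infty$ we have $r_B\to\infty$, and (\ref{ode}) gives $Z(r_B)\geq r_B^2/2$. Equations (\ref{Eb}), (\ref{barrier}) give $1-2h\leq m\leq1+(hq)^2r^4/25$. Hence
\[
\mu\to0\;,\qquad
\frac{H^2}{\mu}\leq\frac{2h^2q^2}{\lambda(1-2h)}\to0\;,
\]
so $\Lambda(q)$ tends to zero from below. It therefore attains a minimum $\Lambda_{min}(\lambda)<0$. It takes every value $\Lambda\geq\Lambda_{min}$, and takes every value in $(\Lambda_{min},0)$ at least twice. This proves result (ii).

\section{Attractor at weak coupling}
\label{attr}

For small $\lambda$ the bounds (\ref{main1}) are far apart, but they can be sharpened. We list the results here and prove them in appendix~\ref{appB}. Define
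\[
L=\ln\frac1\lambda\;,\qquad y=\mu^{1/4}\;,\qquad
\G=-\ln g(r_h)=\int_{r_h}^a\frac{p^2}{r}\,dr\;,\qquad
\Gamma=\G+4\ln\frac{R}{r_h}\;.
\]
Everywhere outside the horizon, $e^{-\Gamma}\leq g\leq1$ and $e^{-\Gamma}\leq m/R^4\leq1$. Thus $\Gamma$ measures the deviation of the bulk from a black hole with time-dependent radius $R$.

{\it Effective equation.} Fix $B\geq1$ and consider a time interval on which
\be
\label{regime}
\lambda/B\leq y\leq\lambda^{1/4}\;,\qquad |K^2-1|+|K'|\leq By^4\;.
\ee
This includes the transition from matter domination to acceleration. Let $\lambda$ be below a threshold depending only on $B$. Suppose that $\Gamma\leq1/2$ at some instant; on an infinite interval such an instant always exists. Then, for later times $\tau_1,\tau_2$ with $0\leq\tau_2-\tau_1\leq\theta/y_1^2$, where $y_1=y(\tau_1)$,
\begin{gather}
\label{ohm}
\int_{\tau_1}^{\tau_2}\big(J-\sqrt\lambda\,yH\big)\,d\tau=O(L^3y_1^2)\;,\\
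\label{eff}
H(\tau_2)-H(\tau_1)=\int_{\tau_1}^{\tau_2}\big(KK'-2y^4+\lambda yH\big)\,d\tau
+O\big((\sqrt\lambda+y_1)L^3y_1^2\big)\;.
\end{gather}
The number $\theta>0$ and the implied constants depend only on $B$. Without the error term, (\ref{eff}) and (\ref{fried}) give $dR^3/d\tau=\frac32\lambda a\dot a^2$. This is the nonlocal Friedmann equation of Ref.~\cite{GS}.

{\it Late times.} Write $\Lambda=bH_c^2$, with $H_c=\lambda^2/4$. The following statements hold for all initial data of Sec.~\ref{ansatz}, with no assumption such as (\ref{regime}).

For fixed $b>-4/27$ there are constants $\lambda_0$ and $C$, depending only on $b$, such that for $\lambda<\lambda_0$ every ever-expanding solution eventually satisfies
\be
\label{main3}
\left|\frac{H}{H_c}-\eta\right|\leq C\sqrt\lambda\,L^3\;,\qquad
\Gamma\leq C\sqrt\lambda\,L^5\;,
\ee
where $\eta$ is a positive root of
\be
\label{root}
\eta^2-\eta^{4/3}=b\;.
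\ee
For $b\geq0$ the root is unique and every solution expands forever. In particular, $\eta=1$ for $b=0$. For $-4/27<b<0$ there are two roots. The larger one, which exceeds $(2/3)^{3/2}$, attracts, and the smaller one repels, both up to the accuracy of (\ref{main3}).

For any $b_1<-4/27$ and $\lambda<\lambda_0(b_1)$, the expansion halts in finite time for all $b\leq b_1$. The threshold $b=-4/27$ corresponds to $\rho_{min}=-H_c^2/(18\pi G_N)$ of Ref.~\cite{GS}, where the behavior below it was found numerically from the effective equation.

\section{AdS/CFT interpretation}
\label{cft}

The remarks of this section are not used in the proofs. In the dual picture \cite{GS} a conformal plasma is heated by electric fields proportional to $\sqrt\lambda H$. The current is proportional to $J$, the comoving entropy to $r_h^3$, and the equilibrium temperature is $y/\pi$.

Equation (\ref{ohm}) is a time-averaged Ohm's law with the linear-response conductivity \cite{CH,GS}. Here it follows from the nonlinear dynamics, after a relaxation which is also derived. Equation (\ref{mono}) is an entropy production formula valid far from equilibrium. By (\ref{Sdot}), no state of the plasma can avoid being heated.

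In the quasistatic state at small $\lambda$ one has $rW\approx r_h\d_v\varphi$. The brane term and the integral in (\ref{mono}) are then both close to $(\d_v\varphi)^2$. The bound (\ref{lower}) keeps only the former. This explains why it gives $y\gtrsim\lambda/4$, one half of the actual value.

\section{Discussion}
\label{disc}

We have shown that self-acceleration in the model of Ref.~\cite{GS} requires neither a prepared bulk nor weak coupling. Small $\lambda$ is needed only to make the Hubble parameter small. For the phenomenological value $\lambda\sim10^{-30}$ the error parameter $\sqrt\lambda L^3$ is about $3\cdot10^{-10}$, although we have not evaluated the constants $\lambda_0$ and $C$.

Several questions remain open. The estimate (\ref{main3}) confines $H$ to a narrow band, but does not establish convergence inside the band to a solution of Sec.~\ref{exact}. At intermediate coupling we control the evolution only through (\ref{main1}) and (\ref{main2}). We have not treated the borderline value $b=-4/27$, nor followed the solution after the expansion halts.

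Finally, our results concern spatially flat, homogeneous and isotropic configurations of the classical theory. The hidden sector violates the null energy condition \cite{GS}, so stability against inhomogeneous perturbations is a separate problem, which depends on the choice of the brane Lagrangian.

\appendix

\section{Global existence}
\label{appA}

We regard $p(r)$, $a$ and $H$ as the dynamical variables. The other fields are given by radial integrals,
\begin{gather*}
g=\exp\Big(-\int_r^a\frac{p^2}{r}\,dr\Big)\;,\qquad
r^2gf=a^4(K^2-H^2)-\int_r^a4r^3g\,dr\;,\\
\sqrt r\,P=a^{5/2}(K-H)\Big[\sqrt\lambda H+\tfrac12(K-H)\,p(a)\Big]
+\int_r^a\frac{gfp}{4\sqrt r}\,dr\;.
\end{gather*}
The evolution equations are $da/dv=a^2H(K-H)$, Eq.~(\ref{Hdot}), and
\be
\label{transport}
\d_vp+\frac{gf}{2}\,\d_rp=-\frac{p}{2}\,\d_r(gf)-\frac{P+Y}{2r}\;.
\ee
They imply (\ref{Ec}) on the brane, and hence everywhere.

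The characteristics of (\ref{transport}) leave the domain at both ends. At $r_1$ this follows from $f<0$, and at the brane from (\ref{brane}). No further boundary conditions are needed. Map $[r_1,a]$ to a fixed interval. The speed and the source in (\ref{transport}) are locally Lipschitz functions of $(p,a,H)$ in the supremum norm. For bounded $p$, their $r$-derivatives grow at most linearly with $\sup|\d_rp|$. For a short time, iteration along characteristics is therefore bounded in $C^1$ and contracts in $C^0$, as in Ref.~\cite{Chr}. This gives a unique local solution.

Consider a finite interval of $\tau$ on which $H>0$. Since $H<K\leq K(1)$, the scale factor is bounded. By (\ref{upper}), $K-H=(1-\mu)/(K+H)$ is bounded away from zero, so the interval of $v$ is finite too. As $0<g\leq1$ and $r\geq r_1$, the functions $gf$ and $\d_r(gf)=4rg-2gf/r$ are bounded {\it independently of $p$}. The right-hand side of (\ref{transport}) is then at most ${\rm const}\cdot(1+\sup|p|)$, and Gronwall's inequality bounds $p$.

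It follows that $g$ is bounded away from zero. Since $r_h$ does not decrease, $gf$ at $r_1$ stays below a negative constant. Each $\d_r^np$ obeys a linear transport equation whose coefficients are controlled by lower derivatives, so it is also bounded. The solution can thus be continued as long as $H>0$.

\section{Attractor: technicalities}
\label{appB}

We first assume (\ref{regime}). Positive constants $c,C$ depend only on $B$, and $\lambda$ is small. We have $H\leq Cy^2$, $K-H=1+O(y^2)$ and $0<\ln(a/2R)\leq CL$. The subscript $h$ denotes values at $r_h$.

\subsection*{Redshift inequality}

Equations (\ref{Eb}), (\ref{Ed}) give
\[
\d_v\frac{p^2}{r}+\d_r\frac{Yp}{r}
=-\frac g2\Big(3+\frac{m}{r^4}\Big)p^2-\frac{Wp}{r^2}
\leq-gp^2+\frac{W^2}{2gr^4}
\]
outside the horizon. Integrate over $r$. The brane term has the favorable sign by (\ref{brane}), and the last term is bounded by (\ref{mono}). Thus
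\be
\label{red}
\frac{d\G}{dv}+\frac{p_h^2}{r_h}\frac{dr_h}{dv}+\int_{r_h}^agp^2dr
\leq\frac{1}{3r_h^3}\frac{dS}{dv}\;.
\ee

Integrating the second form of (\ref{Eb}) by parts, we find
\be
\label{mass}
R^4(1-e^{-\Gamma})=\int_{r_h}^ar^4\d_rg\,dr=\int_{r_h}^ar^3gp^2dr\;.
\ee
The region $r<2R$ contributes at most $8R^3\int gp^2dr$. For $r\geq2R$, Eq.~(\ref{mass}) implies $g\geq15/16$, and also $f\geq15r^2/16$. Hence $r^3gp^2\leq5Y^2/r$ there. By (\ref{Ed}),
\[
Y=W-P(a)-\int_r^a\frac{W}{2r}\,dr\;.
\]
The Cauchy--Schwarz inequality and (\ref{mono}) then give
\[
\int_{2R}^a\frac{Y^2}{r}\,dr\leq CL\,P(a)^2+CL^2\int_{2R}^a\frac{W^2}{r}\,dr
\leq CL^2\frac{dS}{dv}\;.
\]
We insert these estimates into (\ref{mass}) and combine the result with (\ref{red}). Since $R\dot v\geq8y/9$, we obtain
\be
\label{key}
\dot\G+p_h^2\frac{\dot r_h}{r_h}+\frac y9\,(1-e^{-\Gamma})
\leq CL^2\frac{\dot S}{r_h^3}\;.
\ee

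\subsection*{Relaxation of the bulk}

Suppose that $\Gamma>1/2$ on an infinite interval. Then (\ref{key}), (\ref{parts}) and $r_h\leq a$ give
\[
c\int y\,d\tau\leq{\rm const}+CL^2\int H\,d\tau\;.
\]
Since $H\leq C\lambda^{1/4}y$, the last term can be absorbed into the left-hand side. Then $\int y\,d\tau$ converges, contrary to (\ref{regime}). So there is an instant with $\Gamma\leq1/2$. At that instant $R^3\leq e^{3/8}r_h^3<2r_h^3$, and by (\ref{Srange}) $S>0$ from then on. We consider only later times.

Let $\Gamma(\tau)>1/2$, and let $\tau_*$ be the last earlier time with $\Gamma=1/2$. At $\tau_*$ we have $r_h\geq c\lambda a$. Therefore (\ref{key}), (\ref{parts}) give
\[
\G(\tau)+c\int_{\tau_*}^\tau y\,d\tau\leq CL^2\Big(L+\int_{\tau_*}^\tau H\,d\tau\Big)\;.
\]
Absorbing the last term again, we get $\G(\tau)\leq CL^3$ and $\int H\,d\tau\leq C\lambda^{1/4}L^3\leq1$. As $r_h$ does not decrease, we conclude that
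\be
\label{rough}
\G\leq CL^3\;,\qquad r_h\geq c\lambda a\;.
\ee
These bounds also hold when $\Gamma\leq1/2$, so they hold at all later times. On any interval with $\int H\,d\tau\leq1$, Eqs.~(\ref{rough}), (\ref{parts}), (\ref{key}) now imply
\be
\label{integrals}
\int\Big(\frac{\dot r_h}{r_h}+\frac{\dot S}{r_h^3}\Big)d\tau\leq CL\;,\qquad
\int\Big(p_h^2\frac{\dot r_h}{r_h}+y(1-e^{-\Gamma})\Big)d\tau\leq CL^3\;.
\ee

\subsection*{Ohm's law}

Define
\[
\Delta=\int_{r_h}^ap\,dr=\sqrt\lambda\,a-\varphi_h\;,\qquad
U=\int_{r_h}^arp\,dr+r_h\Delta\;.
\]
We differentiate $U$ using (\ref{Ed}) and (\ref{brane}). The two terms containing $r_hP_h$ cancel, leaving the exact identity
\be
\label{U}
a^2J=\sqrt\lambda\,r_haH-\dot U+\dot r_h(\Delta-2r_hp_h)\;.
\ee
To bound $\Delta$ and $U$, split the integrals at $2R$ and apply the Cauchy--Schwarz inequality. In the inner part use $\int p^2dr/r\leq CL^3$. In the outer part use $\int r^3p^2dr\leq CR^4$, which follows from (\ref{mass}). This gives
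\[
|\Delta|\leq CL^{3/2}R\;,\qquad |U|\leq CL^{3/2}R^2\;.
\]

Take $\tau_2-\tau_1\leq\theta/y_1^2$ and assume for the moment that $y_1/2\leq y\leq2y_1$ on this interval. For small $\theta$ we have $\int H\,d\tau\leq C\theta\leq1$, so (\ref{integrals}) applies. Divide (\ref{U}) by $a^2$ and integrate. The term with $\dot U$ is $O(L^{3/2}y_1^2)$ after integration by parts. The term with $\dot r_h$ is $O(L^3y_1^2)$, by (\ref{integrals}) and $2|p_h|\leq1+p_h^2$. Finally,
\[
0\leq y-r_h/a\leq y(1-e^{-\Gamma})\;,
\]
so replacing $r_h/a$ by $y$ costs $O(\sqrt\lambda L^3y_1^2)$. This proves (\ref{ohm}).

Next, (\ref{Sdot}) and (\ref{integrals}) give $\int J^2d\tau\leq CLy_1^3$. We also have
\[
\sqrt\lambda\,|(K-1)J|\leq J^2+\lambda(K-1)^2\;,\qquad
\lambda\int\big[H^2+(K-1)^2\big]d\tau\leq C\lambda y_1^2\;.
\]
Integration of (\ref{Hdot}) therefore yields (\ref{eff}).

It remains to justify the assumption on $y$. Equations (\ref{eff}) and (\ref{fried}) give $|y^4-y_1^4|\leq C(\theta+\lambda^{1/4}L^3)y_1^4$. For small $\theta$ and $\lambda$ this is strictly stronger than the assumption, which thus holds by continuity.

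\subsection*{Late times}

Consider an ever-expanding solution with $\Lambda=bH_c^2$. By Sec.~\ref{bounds}, $a\to\infty$ and $\limsup y^4\leq\epsilon<\lambda$. Also, $\liminf y\geq\epsilon$ for $b\geq0$, and $\liminf y^4\geq|\Lambda|$ for $b<0$. Hence (\ref{regime}) eventually holds, with $B$ depending only on $b$. For all $b<-4/27$ one can take $B=4$.

The matter terms tend to zero. At late times the integrand in (\ref{eff}) can therefore be replaced, within the same error, by
\[
\Phi(H)=\lambda H(H^2-\Lambda)^{1/4}-2(H^2-\Lambda)\;.
\]
Define $\tau_{n+1}=\tau_n+\theta/y_n^2$ and $\delta_n=(\sqrt\lambda+y_n)L^3$. On $[\tau_n,\tau_{n+1}]$ we have $|d\Phi/dH|\leq Cy_n^2$. For small $\theta$, Eq.~(\ref{eff}) first gives
\be
\label{inside}
|H-H_n|\leq2\theta\,|\Phi(H_n)|/y_n^2+C\delta_ny_n^2
\ee
on this interval. Substituting this back into (\ref{eff}), we get
\be
\label{step}
H_{n+1}=H_n+\theta_n\Phi(H_n)/y_n^2+O(\delta_ny_n^2)\;,\qquad
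\theta/2\leq\theta_n\leq2\theta\;.
\ee

For $b<0$ the maximum of $\lambda H(H^2-\Lambda)^{-3/4}$ is $2\,[4/(27|b|)]^{1/4}$. If $b\leq b_1<-4/27$, it follows that $\Phi\leq-cy^4$, with $c$ depending only on $b_1$. Each step then lowers $H$ by at least a fixed multiple of $\lambda^2$. This contradicts $H>0$, so the expansion must halt.

Let $b>-4/27$. When $H/H_c$ exceeds a large constant, $\Phi\leq-y^4$, and $H_n$ decreases in the same way. A single step changes $H$ by at most $Cy_n^2$. So eventually $H_n\leq CH_c$ for all $n$. Then $c\lambda\leq y_n\leq C\lambda$ and $\delta_n\leq C\delta$, where $\delta=\sqrt\lambda L^3$. For $\eta_n=H_n/H_c$, Eq.~(\ref{step}) becomes
\[
\eta_{n+1}=\eta_n+\tilde\theta_n\Psi(\eta_n)+O(\delta)\;,\qquad
\Psi=2\eta(\eta^2-b)^{1/4}-2(\eta^2-b)\;,
\]
with $c\theta\leq\tilde\theta_n\leq C\theta$.

The $\eta_n$ lie in a compact interval, independent of $\lambda$ and $\theta$, on which $\eta^2-b\geq c$. There $\Psi$ is smooth and has the sign of $b+\eta^{4/3}-\eta^2$. Its zeros are the positive roots of (\ref{root}), and they are simple. Choose $\theta$ so that $\tilde\theta_n\max|\Psi'|\leq1/2$.

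Let $d$ be the distance from $\eta_n$ to the nearest root. If $d$ exceeds a large multiple of $\delta$, the next step is in the direction of $\Psi$, and its length is between $c\theta d$ and $3d/4$. Outside $O(\delta)$ neighborhoods of the roots, the sequence therefore moves toward the largest root and away from the smaller one, if the latter exists. Once within $O(\delta)$ of the largest root, it stays so. Escape below the smaller root would drive $\eta_n$ through zero, which is excluded. Hence $\eta_n$ eventually stays within $O(\delta)$ of one root. Together with (\ref{inside}) this proves the first estimate in (\ref{main3}).

For the second estimate, take any late time $\tau$. By (\ref{integrals}), the interval $[\tau-\delta/\lambda^2,\tau]$ contains an instant $\tau_*$ with $\Gamma\leq C\sqrt\lambda$. Between $\tau_*$ and $\tau$ the relative changes of $a$ and $y$ are $O(\delta)$, by (\ref{eff}) and (\ref{fried}). The same then holds for $R$. Monotonicity of $r_h$ gives $r_h=R\,[1+O(\delta)]$ on this interval, and (\ref{Srange}) gives $S(\tau)-S(\tau_*)\leq C\delta R^3$. Integrating (\ref{key}) we obtain $\G(\tau)\leq CL^2\delta$. Hence $\Gamma\leq C\sqrt\lambda L^5$.

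\end{document}
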